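# Necessary and sufficient tail conditions for bootstrap tests for increasing convex order

Claude

*Autonomous unpublished manuscript*

Baringhaus and Grübel (2009) proposed a Kolmogorov–Smirnov and a Cramér–von Mises bootstrap test for the hypothesis $F\le_{\rm icx}G$, and justified them under moment conditions of order $2$ and $4+\varepsilon$, respectively. We determine the exact range of validity of both procedures. Let $Y$ have distribution function $G$, and put $r=1$ for the first test and $r=2$ for the second. At $F=G$ the test is asymptotically exact for all levels below $1/2$ if and only if $Y^r$ is in the domain of attraction of the normal law. It keeps all these levels, for every $F\le_{\rm icx}G$ and arbitrary ratios of the sample sizes, if and only if $1-G(x)=O(x^{-2r})$. We also give an error bound for finite samples and describe a new effect inside the hypothesis.

## 1. Introduction

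Insurance losses are commonly compared through their stop-loss premiums. Let $X$ and $Y$ be non-negative random variables with finite means and distribution functions $F$ and $G$, and put $F^{\rm SL}(t)=E(X-t)^+$. We write $F\le_{\rm icx}G$ if $F^{\rm SL}\le G^{\rm SL}$. Equivalently, $Ef(X)\le Ef(Y)$ for all increasing convex $f$; see Müller and Stoyan (2002). As losses often have heavy tails, it is important to know which tails a test for this order can tolerate.

Let $F_m$ and $G_n$ be the empirical distribution functions of independent samples from $F$ and $G$, and put
$$\kappa=\sqrt{\frac{mn}{m+n}},\qquad \tau=\frac m{m+n}.$$
Baringhaus and Grübel (2009) use the statistics
$$T^{\rm KS}=\kappa\sup_{t\ge0}\,(F_m^{\rm SL}(t)-G_n^{\rm SL}(t)),\qquad T^{\rm CvM}=\kappa\int_0^\infty(F_m^{\rm SL}(t)-G_n^{\rm SL}(t))^+\,dt .$$
For either statistic $T$, the bootstrap version $\hat T$ is computed from two samples, of sizes $m$ and $n$, drawn from the size-switched mixture
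$$H_{m,n}=(1-\tau)F_m+\tau G_n .$$
With $P^*$ denoting conditional probability given the data, the hypothesis $F\le_{\rm icx}G$ is rejected if $T$ exceeds
$$\hat c=\inf\{q\ge0:P^*(\hat T>q)\le\alpha\}.$$
Their main result, Theorem 4, states that the limiting rejection probability is $\alpha$ if $F=G$, at most $\alpha$ on the hypothesis, and $1$ on the alternative. It also identifies the cases with limit $0$. It assumes finite second moments for $T^{\rm KS}$ and finite moments of order $4+\varepsilon$ for $T^{\rm CvM}$. For related dominance tests, which work with bounded supports or weight functions, see Barrett and Donald (2003) and Linton *et al.* (2010).

The proof of that theorem rests on weak convergence of the empirical stop-loss process, and the scope of this method is now known. Convergence in the supremum norm holds exactly when the variance is finite; see Theorem 2.3 in Beare and Kaji (2026). By Cárcamo (2017), convergence in $L^1$ holds exactly under the Lorentz space condition
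$$\int_0^\infty\varsigma(t)\,dt<\infty,\qquad \varsigma(t)^2:=E((Y-t)^+)^2,\tag{1.1}$$
which is strictly stronger than $EY^4<\infty$.

We show that both tests remain valid beyond these limits, and we find where their validity ends. For sufficiency we compare $T$ and $\hat T$ with a Gaussian functional that changes with the sample sizes. The use of weighted approximations when the central limit theorem in $L^1$ fails goes back to del Barrio *et al.* (1999).

Our necessity result is related to those of Giné and Zinn (1989) and Hall (1990) on consistency of the bootstrap distribution of a mean. However, a bootstrap test can have the correct level although the bootstrap distribution is inconsistent; see Cavaliere and Georgiev (2020). We therefore work with the rejection probability itself, using a large deviation argument.

The theorems are in Section 2, examples and remaining questions in Section 3, and all proofs in Section 4.

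## 2. Main results

After fixing the notation we give a bound for finite samples. We then turn to the two characterizations and to the behavior inside the hypothesis.

### 2.1. Preliminaries

As in Baringhaus and Grübel (2009), $F$ and $G$ are non-degenerate with finite means, and $0<\alpha<1/2$. We treat both tests together, with
$$r=1\ \text{ for }T^{\rm KS},\qquad r=2\ \text{ for }T^{\rm CvM}.$$
The rejection probability is $\pi_{m,n}(\alpha;F,G)=P(T>\hat c)$. Unless stated otherwise, $m,n\to\infty$ involves no restriction on $m/n$.

Two tail conditions will appear. The first is
$$\lim_{x\to\infty}\frac{x^{2r}P(Y>x)}{E(Y\wedge x)^{2r}}=0 .\tag{2.1}$$
This is the classical criterion for $Y^r$ to be in the domain of attraction of the normal law; see Feller (1971). The second is
$$\sup_{x>0}x^{2r}P(Y>x)<\infty .\tag{2.2}$$
Condition (2.2) implies (2.1): the numerator in (2.1) tends to $0$ if $EY^{2r}<\infty$, and otherwise the denominator tends to $\infty$.

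It is convenient to transform the observations by $x\mapsto x^r/r$. *A bar always denotes a survival function on the transformed scale.* Thus $\bar G(w)=P(W>w)$ with $W=Y^r/r$, and similarly for $\bar F$, $\bar F_m$, $\bar G_n$ and $\bar H_{m,n}$. We put $\bar H=(1-\tau)\bar F+\tau\bar G$.

### 2.2. A bound for finite samples

For $a>0$ let $s(a)^2$ be the variance of the distribution with survival function $\bar H1_{[0,a)}$. Define
$$e(a)=\int_a^\infty\Big(\min\big\{\kappa\bar F,\sqrt{(1-\tau)\bar F}\big\}+\min\big\{\kappa\bar G,\sqrt{\tau\bar G}\big\}\Big)\,dw$$
and
$$\eta(a)=\Big(\frac a{\kappa\,s(a)}\Big)^{1/2}+\frac{e(a)}{s(a)},$$
with $\eta(a)=\infty$ if $s(a)=0$.

**Theorem 1.** *There is a constant $C_\alpha$, depending only on $\alpha$, such that for all $m$, $n$, $a$ and all $F\le_{\rm icx}G$,*
$$\pi_{m,n}(\alpha;F,G)\le\alpha+C_\alpha\,\eta(a)^{1/3}.$$
*If $F=G$, then also $\pi_{m,n}(\alpha;F,G)\ge\alpha-C_\alpha\,\eta(a)^{1/3}$.*

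### 2.3. Validity of the bootstrap tests

The next two theorems are our main results.

**Theorem 2.** *For each of the two tests the following are equivalent.*

1. *$G$ satisfies (2.1).*
2. *$\lim_{m,n\to\infty}\pi_{m,n}(\alpha;G,G)=\alpha$ for all $\alpha$.*
3. *$\lim_{n\to\infty}\pi_{n,n}(\alpha;G,G)=\alpha$ for all $\alpha$.*
4. *$\limsup_{m,n\to\infty}\pi_{m,n}(\alpha;G,G)\le\alpha$ for all $\alpha$.*
5. *$\sup_{F\le_{\rm icx}G}\pi_{m,n}(\alpha;F,G)\to\alpha$ for all $\alpha$, whenever $m,n\to\infty$ with $\liminf m/n>0$.*

*If (2.1) fails, then there is a $c>0$ such that*
$$\liminf_{n\to\infty}\pi_{n,n}(\alpha;G,G)\le\alpha^{1+c}\quad\text{for all sufficiently small }\alpha,\tag{2.3}$$
$$\limsup_{n\to\infty}\,\liminf_{m\to\infty}\pi_{m,n}(\alpha;G,G)\ge\alpha^{1-c}\quad\text{for a sequence of levels }\alpha\to0.\tag{2.4}$$

The restriction on $m/n$ in statement 5 matters even if $F$ is fixed. Without it, the exact condition becomes (2.2).

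**Theorem 3.** *For each of the two tests, $G$ satisfies (2.2) if and only if*
$$\limsup_{m,n\to\infty}\pi_{m,n}(\alpha;F,G)\le\alpha\qquad\text{for all }F\le_{\rm icx}G\text{ and all }\alpha .$$
*Further, $\pi_{m,n}(\alpha;F,G)\to1$ whenever $F\not\le_{\rm icx}G$ and $EX^r+EY^r<\infty$.*

### 2.4. Behavior inside the hypothesis

Let $\ell$ be Lebesgue measure, let $\varsigma$ be as in (1.1), and put
$$S=\{t\ge0:F^{\rm SL}(t)=G^{\rm SL}(t)>0\},\qquad S'=\{t\ge0:F^{\rm SL}(t)<G^{\rm SL}(t)\}.$$
Under moments of order $4+\varepsilon$, Baringhaus and Grübel (2009) show that the Cramér–von Mises test has limiting rejection probability $0$ on the hypothesis exactly when $\ell(S)=0$. Under fourth moments there is a second way for this to happen.

**Theorem 4.** *Consider the Cramér–von Mises test. Suppose that $F\le_{\rm icx}G$, that $EY^4<\infty$, and that $m,n\to\infty$ with $\tau\to\tau_0\in[0,1]$.*

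*(a) If $\int_{S'}\varsigma<\infty$, then $\pi_{m,n}(\alpha;F,G)$ converges, and the limit is $0$ if and only if $\ell(S)=0$.*

*(b) If $\int_{S'}\varsigma=\infty$ and $\tau_0>0$, then $\pi_{m,n}(\alpha;F,G)\to0$.*

## 3. Examples and remarks

### 3.1. Tails of Pareto type

For Pareto distributions, Theorem 2 shows that the Kolmogorov–Smirnov test is asymptotically exact at all levels if and only if the tail index is at least $2$. For the Cramér–von Mises test the index must be at least $4$. Both endpoints are included.

To separate the various conditions, let $r=2$ and $1-G(x)\sim x^{-4}(\log x)^\gamma$. No moment of order $4+\varepsilon$ is finite, and we have the following ranges.

| Condition | (1.1) | $EY^4<\infty$ | (2.2) | (2.1) |
|---|---|---|---|---|
| Holds for | $\gamma<-2$ | $\gamma<-1$ | $\gamma\le0$ | all $\gamma$ |

Now take $-2\le\gamma<-1$ and $t_0>0$ with $G(t_0)>0$. Let $X=Y$ if $Y\le t_0$, and $X=E(Y\mid Y>t_0)$ otherwise. Then $S\supset[0,t_0]$, but Theorem 4(b) applies. So the criterion $\ell(S)=0$ does not extend unchanged to finite fourth moments.

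### 3.2. Complete breakdown beyond the critical exponent

The characterizations refer to all levels at once. An arbitrarily small relaxation of (2.2) already allows a complete breakdown at any given level, even with equal sample sizes.

**Proposition 1.** *Let $\omega$ be a positive function that increases to $\infty$. For each of the two tests there are $F\le_{\rm icx}G$ with $1-G(x)=O(\omega(x)x^{-2r})$ and*
$$\limsup_{n\to\infty}\pi_{n,n}(\alpha;F,G)=1\qquad\text{for all }\alpha .$$

### 3.3. Outlook

Three finer questions remain. Theorem 2 shows that exactness along $m=n$ forces (2.1), but we do not know whether this is so for every prescribed ratio $m/n$. For a general $G$, the counterexample in the proof of Theorem 3 uses $\alpha=0.3$, and we do not characterize the distributions for which a single small level is kept. Finally, Theorem 4(b) does not cover $\tau_0=0$.

## 4. Proofs

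We write $\|\cdot\|$ for the norm of $L^1(0,\infty)$, $\Phi$ for the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Probability spaces are enlarged when couplings require it. Since the conditional law of $\hat T$ has finite support,
$$T>\hat c\iff P^*(\hat T\ge T)\le\alpha.\tag{4.1}$$

Let $D=\kappa(\bar F_m-\bar G_n)$, and let $\hat D$ be its bootstrap version. By Fubini's theorem, $T=\Psi(D)$ and $\hat T=\Psi(\hat D)$, where
$$\Psi(f)=\sup_{h\in\mathcal H}\int_0^\infty h(w)f(w)\,dw .$$
For $r=1$ the class $\mathcal H$ consists of the functions $1_{[t,\infty)}$, $0\le t\le\infty$. For $r=2$ it consists of the functions $\ell(\Lambda\cap[0,\sqrt{2w}])/\sqrt{2w}$, with $\Lambda$ a Borel set. In both cases $0\le h\le1$, and the constants $0$ and $1$ belong to $\mathcal H$. Hence $\Psi$ is sublinear, monotone and 1-Lipschitz, and $\Psi(f)\ge(\int f)^+$.

First and second moments give
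$$E^*|\hat D(w)|\le\min\{2\kappa\bar H_{m,n}(w),\ \bar H_{m,n}(w)^{1/2}\}.\tag{4.2}$$
By concavity, the same holds with $E$ and $\bar H$ in place of $E^*$ and $\bar H_{m,n}$.

### 4.1. Proof of Theorem 1

We need a coupling and a lower bound for the spacing of Gaussian quantiles. In the two lemmas, $\bar L$ is the survival function of a distribution on $[0,a]$ with variance $s^2$. In this subsection $C$ denotes absolute constants.

If $\mu$ is the mean of this distribution, Chebyshev's inequality gives $\bar L(w)(1-\bar L(w))\le s^2/(w-\mu)^2$. Thus
$$\int_0^a(\bar L(1-\bar L))^{1/4}\,dw\le3\sqrt{as}.\tag{4.3}$$

**Lemma 1.** *(a) The empirical survival function $\bar L_n$ of a sample of size $n$ can be coupled with a Brownian bridge $B$ such that*
$$\|\sqrt n(\bar L_n-\bar L)-B\circ\bar L\|\le C\big(n^{-1/4}\sqrt{as}+n^{-1/2}a\zeta\big),$$
*where $\zeta\ge0$ and $Ee^\zeta\le2$.*

*(b) If $\bar L'$ is another survival function that vanishes on $[a,\infty)$, then*
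$$\|B\circ\bar L-B\circ\bar L'\|\le\zeta'\int_0^a|\bar L-\bar L'|^{1/2}\,dw,\qquad\text{where }Ee^{\zeta'^2/4}\le2 .$$

**Proof.** By Theorem 1 of Mason and van Zwet (1987), the uniform empirical process $\mathbb U_n$ can be coupled with $B$ such that, with absolute positive constants $c_i$,
$$P\Big(\sup_{u\wedge(1-u)\le d/n}\sqrt n\,|\mathbb U_n(u)-B(u)|>c_1\log d+x\Big)\le c_2e^{-c_3x}$$
for $1\le d\le n$ and $x\ge0$. For fixed $u$ take $d=\max\{1,n(u\wedge(1-u))\}$. This gives
$$\sqrt n\,|\mathbb U_n(u)-B(u)|\le C\big((nu(1-u))^{1/4}+\zeta_u\big),\qquad \zeta_u\ge0,\quad Ee^{\zeta_u}\le2.$$
Generate the sample by the quantile transformation, put $u=\bar L(w)$, and integrate over $[0,a]$. Part (a) follows from (4.3) and Jensen's inequality, with $\zeta=a^{-1}\int_0^a\zeta_{\bar L(w)}\,dw$.

For (b), note that $B(u)-B(u')$ has variance at most $|u-u'|$. We can therefore take for $\zeta'$ a weighted average of absolute values of centered normal variables with variance at most $1$, and apply Jensen's inequality again. □

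Put $\Gamma(t)=\int_t^\infty B(\bar L(x^r/r))\,dx$. Then $R=\Psi(B\circ\bar L)$ equals $\sup\Gamma$ for $r=1$ and $\int\Gamma^+$ for $r=2$. Let $g(z)$ be the $\Phi(z)$-quantile of $R$. Thus $R$ has the law of $g(\xi)$, with $\xi$ standard normal.

**Lemma 2.** *The function $g$ is non-decreasing, convex and $s$-Lipschitz, and $g(z)\ge sz$. For $z>0$ its right derivative satisfies $g'(z)\ge c(z)s$, where $c(z)>0$ depends only on $z$.*

*For $r=2$ and every Borel set $\Lambda$, the same holds for $R_\Lambda=\int_\Lambda\Gamma^+$ and its function $g_\Lambda$, with $s^2$ replaced by $s_\Lambda^2=\operatorname{var}\int_\Lambda\Gamma\le s^2$.*

**Proof.** The covariance function of $B\circ\bar L$ is non-negative. Hence the variance of $\int h\,B\circ\bar L$ is largest for $h=1$, where it equals $s^2$. The choice $h=1$ also gives $g(z)\ge sz$.

By Ehrhard's (1983) inequality, $x\mapsto\Phi^{-1}(P(R\le x))$ is concave, so $g$ is convex. Borell's (1975) inequality gives $g(z)\le g(0)+sz$ for $z\ge0$. Together these imply the Lipschitz property.

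Let $r=1$. We have
$$\operatorname{cov}(\Gamma(t),\Gamma(t'))\ge\operatorname{var}\Gamma(t\vee t')=\min\{\operatorname{var}\Gamma(t),\operatorname{var}\Gamma(t')\}.$$
Slepian's (1962) comparison with a time-changed Brownian motion yields $P(R\le x)\ge P(s|\xi|\le x)$. Define $z'<z$ by $\Phi(z')=P(|\xi|\le z/2)$. Then $g(z')\le sz/2$, and convexity gives $g'(z)\ge sz/(2(z-z'))$.

Let $r=2$. We may assume $s>0$, and we put $\xi_0=s^{-1}\int\Gamma$. By symmetry $E\Gamma(t)^+\xi_0=\frac12E\Gamma(t)\xi_0$, so $ER\xi_0=s/2$. The comonotone coupling maximizes the expected product. Hence
$$s/2\le Eg(\xi)\xi=Eg'(\xi)\le g'(z)+s(1-\Phi(z)),$$
that is, $g'(z)\ge s(\Phi(z)-1/2)$. The proof for $R_\Lambda$ is the same. □

We now prove the theorem. Write $s=s(a)$, $\eta=\eta(a)$ and $f^a=f1_{[0,a)}$. We may assume that $\eta$ is smaller than a constant depending on $\alpha$. Let $d=\bar G-\bar F$. Since $\kappa^2\ge\max\{\tau,1-\tau\}$, we have
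$$\sqrt{\tau(1-\tau)}\,\|d-d^a\|\le e(a).\tag{4.4}$$

Apply Lemma 1(a) to the two samples truncated at $a$, obtaining independent bridges $B_1$ and $B_2$. With an independent standard normal $\xi$, put
$$\beta=\sqrt{1-\tau}\,B_1\circ\bar F^a-\sqrt\tau\,B_2\circ\bar G^a+\sqrt{\tau(1-\tau)}\,\xi\,d^a.\tag{4.5}$$
For $w\le w'<a$ the covariance of $\beta$ is $\bar H(w')(1-\bar H(w))$. So $\beta$ has the law of $B\circ\bar H^a$.

Let $\kappa'=\kappa+\sqrt{\tau(1-\tau)}\,\xi$. We claim that
$$E\|D-(\beta-\kappa'd)\|\le C\big(\sqrt{as/\kappa}+a/\kappa+e(a)\big)\le C\eta s.\tag{4.6}$$
On $[0,a)$ this follows from Lemma 1(a), because $m,n\ge\kappa^2$ and the two truncated variances satisfy $(1-\tau)s_F^2+\tau s_G^2\le s^2$. On $[a,\infty)$ we use (4.4), the bound
$$\kappa E|\bar F_m-\bar F|\le\min\{2\kappa\bar F,\sqrt{(1-\tau)\bar F}\},$$
and its analogue for $G$.

Next apply Lemma 1(a), conditionally on the data, to the two truncated resamples. The truncated variance of $\bar H_{m,n}$ has expectation at most $s^2$. We obtain a Brownian bridge $\hat B$, independent of the data, with $E\|\hat D^a-\hat B\circ\bar H_{m,n}^a\|\le C\eta s$. Further,
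$$\operatorname{var}\bar H_{m,n}=\frac{(1-\tau)^2}m\bar F(1-\bar F)+\frac{\tau^2}n\bar G(1-\bar G)\le\frac{\bar H(1-\bar H)}{\kappa^2}.$$
By Lemma 1(b) and (4.3), replacing $\bar H_{m,n}^a$ by $\bar H^a$ costs at most $C\sqrt{as/\kappa}$ in expectation. By (4.2), $E\|\hat D-\hat D^a\|\le2e(a)$. Therefore
$$E|\hat T-\Psi(\hat B\circ\bar H^a)|\le C\eta s.\tag{4.7}$$

Under the hypothesis, $\int hd\ge0$ for all $h\in\mathcal H$. Thus $\Psi(\beta-\kappa'd)\le\Psi(\beta)$ if $\kappa'\ge0$. As $s\le a$, we have $P(\kappa'<0)\le\kappa^{-2}\le\eta^4$.

Put $\delta=\eta^{1/3}$, and let $g$ be the function in Lemma 2 for $\bar H^a$. By (4.6), (4.7) and Markov's inequality, outside an event of probability $C\delta$ we have
$$T\le\Psi(\beta)+\delta s,\qquad P^*\big(|\hat T-\Psi(\hat B\circ\bar H^a)|>\delta s\big)\le\delta,$$
and also $T\ge\Psi(\beta)-\delta s$ if $F=G$. The bound on the conditional probability implies
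$$g(z_{\alpha+2\delta})-\delta s\le\hat c\le g(z_{\alpha-\delta})+\delta s.\tag{4.8}$$
By Lemma 2, $g'\ge c(z_\alpha/2)s$ on $[z_\alpha/2,\infty)$. Outside the exceptional event, rejection therefore implies $\Psi(\beta)>g(z_\alpha-C_\alpha\delta)$. If $F=G$, rejection is implied by $\Psi(\beta)>g(z_\alpha+C_\alpha\delta)$. Since $P(\Psi(\beta)>g(z))=1-\Phi(z)$ for $z>0$, the theorem follows.

### 4.2. Proof of Theorem 2: sufficiency

Let $V(a)=E(W\wedge a)^2$. Condition (2.1) says that
$$\vartheta(a):=\sup_{w\ge a}w^2\bar G(w)/V(w)\to0.$$
Since $V'(w)=2w\bar G(w)$ almost everywhere, $\vartheta(a)\le1/4$ implies $V(w)\le V(a)(w/a)^{1/2}$ for $w\ge a$. Consequently,
$$E(W-a)^+\le2\vartheta(a)V(a)/a .$$
In particular $EW<\infty$. As $W$ is not degenerate, it follows that $\liminf_{a\to\infty}\operatorname{var}(W\wedge a)/V(a)>0$.

The function $a/\sqrt{V(a)}$ is continuous and increases to $\infty$. For fixed $\varepsilon>0$ and large $\kappa$ we can thus choose $a\to\infty$ such that
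$$a=\varepsilon\kappa\sqrt{V(a)},\qquad\text{and then}\qquad\kappa E(W-a)^+=o\big(\sqrt{V(a)}\big).\tag{4.9}$$

The function $(x^r/r-a)^+$ is increasing and convex. Hence $e(a)\le2\kappa E(W-a)^+$ for all $F\le_{\rm icx}G$. Also $s(a)^2\ge\tau\operatorname{var}(W\wedge a)$, and the factor $\tau$ can be omitted if $F=G$. In the settings of statements 2 and 5 we obtain $\limsup\eta(a)=O(\sqrt\varepsilon)$, uniformly in $F$ in the latter case. Theorem 1 now gives statements 2 and 5, and statement 2 implies statements 3 and 4.

### 4.3. Proof of Theorem 2: necessity

It suffices to prove (2.3) and (2.4), since together they contradict each of the statements 2–5. We begin with three tools.

First, suppose that $f$ vanishes on $[\varepsilon,\infty)$ and that $\nu$ is a finite measure on $[0,\infty)$ with bounded support. Then
$$\Psi\Big(f+\int1_{[0,w)}\,\nu(dw)\Big)\ge\Psi(f)+\int(w-2\sqrt{\varepsilon w})\,\nu(dw).\tag{4.10}$$
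Indeed, replace $t$ by $t\wedge\varepsilon$, or $\Lambda$ by $\Lambda\cup[\sqrt{2\varepsilon},\infty)$, in the definition of $h\in\mathcal H$. This leaves $h$ unchanged on $[0,\varepsilon)$ and ensures that $h(w)\ge1-\sqrt{\varepsilon/w}$ everywhere.

Second, the data processing inequality for the Kullback–Leibler divergence gives, for every event $A$,
$$Q(A)\log(1/P(A))\le{\rm KL}(Q|P)+\log2.\tag{4.11}$$

Third, very unequal sample sizes lead to the ordinary bootstrap. Let $\bar F_m^*$ and $\bar G_n^*$ refer to ordinary bootstrap samples from $F_m$ and $G_n$.

**Lemma 3.** *Under a suitable coupling, $\hat T/\kappa-\Psi(\bar G_n-\bar G_n^*)\to0$ in probability as $m\to\infty$ with $n$ fixed. Similarly, $\hat T/\kappa-\Psi(\bar F_m^*-\bar F_m)\to0$ in probability as $n\to\infty$ with $m$ fixed.*

**Proof.** Take $m+n$ draws from $G_n$ and replace each, with probability $n/(m+n)$, by a draw from $F_m$. The expected number of replacements is $n$. With probability tending to $1$, none occurs in the second resample. Each replacement in the first resample changes its survival function by $O_P(1/m)$ in norm. The law of large numbers gives the first assertion, and the second is symmetric. □

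Suppose now that (2.1) fails and that $F=G$. There are $\theta\in(0,1]$ and $a_k\to\infty$ with $a_k^2\bar G(a_k)\ge2\theta V(a_k)$. The tests are scale invariant. At stage $k$ we may therefore divide the transformed observations by $a_k$; we keep the notation $W$ and $\bar G$ for the result. Then $V_k:=E(W\wedge1)^2\to0$. For a parameter $v\ge1$ put $n=\lfloor v/V_k\rfloor$. For large $k$,
$$nE(W\wedge1)^2\le v,\qquad nP(W>1)\ge\theta v .\tag{4.12}$$

We consider two schemes.

- (I) Two samples of size $n$, with $Z=n(\bar F_n-\bar G_n)$ and its bootstrap version $\hat Z$.
- (II) One sample of size $n$, with $Z=n(\bar G1_{[0,1)}-\bar G_n)$ and $\hat Z=n(\bar G_n-\bar G_n^*)$.

For $0<\varepsilon<1$, split each observation into its *small part* $W^\circ=W1_{\{W\le\varepsilon\}}$ and its *large part* $W^\bullet=W1_{\{W>\varepsilon\}}$. Since $1_{[0,W)}=1_{[0,W^\circ)}+1_{[0,W^\bullet)}$, this induces decompositions $Z=Z^\circ+Z^\bullet$ and $\hat Z=\hat Z^\circ+\hat Z^\bullet$. The next lemma reduces the small parts to a single normal variable.

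**Lemma 4.** *Fix either scheme, $\delta\in(0,1)$ and $K\ge1$. There are $\varepsilon\in(0,\delta^2]$, $\rho\in[0,\sqrt2]$ and a subsequence of the stages such that the following holds for all large $v$ and all $k\ge k(v)$.*

*We have*
$$\varepsilon nE(W^\bullet\wedge1)\le\delta^2v.\tag{4.13}$$
*There are a constant $\mu=\mu(v,k)$ and standard normal variables $\xi$ and $\hat\xi$, with $\xi$ independent of the large parts of the data, and $\hat\xi$ independent of the data and the large parts of the resample taken together. Outside an event $\Omega_0$ of probability at most $e^{-Kv}$,*
$$\rho\sqrt v\,\xi-\delta v\le\Psi(Z^\circ)-\mu\le\rho\sqrt v\,\xi^++\delta v,\tag{4.14}$$
*and the same inequalities for $(\hat Z^\circ,\hat\xi)$ hold with $P^*$-probability at least $1-e^{-Kv}$.*

**Proof.** We have $\sum_{i\ge1}2^{-i}(W\wedge1)1_{\{W>2^{-i}\}}\le2(W\wedge1)^2$. Take expectations, divide by $V_k$ and apply Fatou's lemma. This shows that for every sufficiently small $\varepsilon=2^{-i}$, (4.13) holds along a subsequence that does not depend on $v$.

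Call an event negligible if the upper limit of its probability as $k\to\infty$ is $O(e^{-3Kv})$. By Markov's inequality it suffices to prove (4.14) and its bootstrap analogue outside negligible events.

Consider any one of the samples or resamples, arguing conditionally on the data for a resample. Let $L$ be the distribution from which it is drawn, and let $p=\bar L(\varepsilon)$. Generate its elements as $(1-I_j)W_j'+I_jW_j''$ from independent variables. Here $I_j$ is Bernoulli$(p)$, and $W_j'$ and $W_j''$ have the conditional laws on $[0,\varepsilon]$ and $(\varepsilon,\infty)$.

With independent copies $I_j'$ of $I_j$, the variables $(1-I_j')W_j'$ have the law of the small parts and are independent of the large parts. Substituting them for the small parts costs at most $2np\,E_LW^\circ$ in expected norm. The factors $np$ and $E_LW^\circ$ have expectations at most $v/\varepsilon^2$ and $V_k^{1/2}$. So this error tends to $0$ in probability as $k\to\infty$.

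Apply Lemma 1(a), with $a=\varepsilon$, to the substitutes. The resulting bridges have the independence properties required of $\xi$ and $\hat\xi$. With the sum taken over all the data, (4.12) gives
$$E\exp\Big(\sum(W_j\wedge1)^2\Big)\le e^{4v}.\tag{4.15}$$
Outside a negligible event, $nE_L(W^\circ)^2\le7Kv$ and $\zeta\le3Kv$. On the scale of $Z$, the coupling error is then $O((Kv)^{1/4}+\varepsilon Kv)$.

For a resample we must also replace the survival function $\bar L^\circ$ of the small parts by $\bar G^\circ$. Put $d=n(\bar L^\circ-\bar G^\circ)$. From $e^x-1-x\le x^2$ for $|x|\le1$ and $nw^2\bar G(w)\le v$, we get $Ee^{w|d(w)|}\le2e^v$ for $w\le\varepsilon$. Let $\lambda(dw)=dw/(2\sqrt{\varepsilon w})$, a probability measure on $(0,\varepsilon)$. By the Cauchy–Schwarz inequality,
$$\Big(\int_0^\varepsilon|d(w)|^{1/2}\,dw\Big)^2\le4\varepsilon\int w|d(w)|\,\lambda(dw).$$
By Jensen's inequality, the last integral is at most $4Kv$ outside a negligible event. In Lemma 1(b) we may likewise assume $\zeta'^2\le12Kv$. The replacement therefore costs at most $14K\sqrt\varepsilon\,v$.

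Choose $\varepsilon$ small in terms of $\delta$ and $K$. For large $v$, outside negligible events, $\Psi(Z^\circ)$ and $\Psi(\hat Z^\circ)$ are then within $\delta v/2$ of copies of $\sqrt{jn}\,\Psi(B\circ\bar G^\circ)$. Here $j=2$ in scheme (I) and $j=1$ in scheme (II). By Lemma 2, these copies can be written as
$$\mu+\sqrt{nV_k}\,g_k(\xi)\qquad\text{and}\qquad\mu+\sqrt{nV_k}\,g_k(\hat\xi).$$
The function $g_k$ is non-decreasing, convex and $\sqrt2$-Lipschitz, vanishes at $0$, and does not depend on $v$.

Along a subsequence, $g_k\to g_\infty$ locally uniformly. Let $\rho$ be the slope of $g_\infty$ at $+\infty$. Then $g_\infty(z)\le\rho z^+$ for all $z$, $g_\infty(z)\ge\rho z$ for $z\le0$, and $g_\infty(z)=\rho z+o(z)$ as $z\to\infty$. Finally, $nV_k\to v$, and $|\xi|,|\hat\xi|\le\sqrt{6Kv}$ outside a negligible event. This proves the lemma. □

For the rest of this subsection we choose $\delta$ small in terms of $\theta$ and put $K=20/\delta$. We take $\varepsilon$ and $\rho$ from Lemma 4, then $v$ large, and finally $k$ large. Constants $C$ depend only on $\theta$.

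**Proof of (2.3).** We use scheme (I). Let $w_1,\dots,w_N$ be the observations in the pooled sample that exceed $\varepsilon$. Put
$$\sigma^2=\sum w_i^2,\quad\sigma_1^2=\sum_{w_i>1}w_i^2,\quad s^2=\rho^2v+\sigma^2,\quad z=\tfrac12\sqrt{\theta v},\quad u=z/s .$$
Let $A$ be the event that
$$\#\{i:w_i>1\}\ge\theta v,\qquad\sum(w_i\wedge1)^2\le5v,\qquad\varepsilon\sum(w_i\wedge1)\le5\delta^2v .$$
The first condition fails with probability at most $e^{-\theta v/4}$, by (4.12) and Chernoff's bound. The second fails with probability at most $e^{-v}$, by (4.15). So does the third, since (4.13) gives $E\exp\sum(w_i\wedge1)\le\exp(4\delta^2v/\varepsilon)$ and $\varepsilon\le\delta^2$. Thus $P(A^c)\le3e^{-z^2}$.

On $A$ we have
$$N\le5v/\varepsilon^2,\qquad\sigma_1^2\ge\theta v,\qquad s^2\le8\sigma_1^2/\theta,\qquad\varepsilon\sum w_i\le C\delta^2\sigma^2.\tag{4.16}$$
In particular $v\le Czs$. Also, $N(w):=\#\{i:w_i>w\}$ is at most $\min\{N,\sigma^2/w^2\}$ and vanishes for $w\ge\sigma$. Hence
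$$\int_0^\infty\sqrt{N(w)}\,dw\le\sigma(1+\log N).\tag{4.17}$$

We first bound the critical value from below on $A\setminus\Omega_0$. Define $t_i$ by $\sinh t_i=uw_i$. Change $P^*$ to a measure $Q$ as follows.

- Each draw selects $w_i$ with probability $e^{t_i}/(2n)$ in the first resample and $e^{-t_i}/(2n)$ in the second. With the remaining probability its large part is $0$.
- The variable $\hat\xi$ gets mean $u\rho\sqrt v$.
- The conditional law of everything else, given these large parts and $\hat\xi$, is unchanged.

Since $N$ and the $t_i$ are bounded for fixed $v$, we have, uniformly on $A$ as $k\to\infty$,
$${\rm KL}(Q|P^*)=\frac{u^2\rho^2v}2+\sum(t_i\sinh t_i-\cosh t_i+1)+o(1)\le\frac{z^2}2+o(1).$$
Here we used $t\sinh t-\cosh t+1\le\frac12\sinh^2t$.

Under $Q$, the mean of $\hat Z^\bullet$ is $\sum uw_i1_{[0,w_i)}$, and its variance at $w$ is at most $(1+z)N(w)$. By (4.17), its expected distance in norm from the mean is $o(zs)$ as $v\to\infty$. By (4.16) and the Cauchy–Schwarz inequality, $\sum uw_i\sqrt{\varepsilon w_i}\le C\delta zs$. By (4.11), the bootstrap version of (4.14) fails with $Q$-probability at most $\delta/2$. Thus (4.10) shows that, with $Q$-probability at least $1-\delta$,
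$$\Psi(\hat Z)>\mu+u\rho^2v+u\sigma^2-C\delta zs=\mu+(1-C\delta)zs .$$
By (4.11) again, this event has $P^*$-probability greater than
$$\alpha:=\exp\big(-(1+2\delta)z^2/2\big).$$
In view of (4.1) and (4.14), rejection at this level implies, on $A\setminus\Omega_0$, that
$$\rho\sqrt v\,\xi^++\Psi(Z^\bullet)>(1-C\delta)zs.\tag{4.18}$$

To bound the probability of (4.18), pair the $j$th observations of the two samples and condition on the unordered pairs of large parts. This determines $A$, $s$ and $u$. Conditionally, $Z^\bullet$ is a sum of indicators of intervals with independent symmetric signs. The length $d_j$ of the $j$th interval is at most the larger member of its pair. The Doob martingale differences of $\Psi(Z^\bullet)$ are therefore conditionally symmetric and bounded by $d_j$. With (4.17) we obtain, conditionally,
$$\log Ee^{u\Psi(Z^\bullet)}\le z(1+\log N)+\sum\log\cosh(uw_i).$$

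On $A$ at most $5v$ of the $w_i$ exceed $1$. Hence those among them with $w_i^2\ge\sigma_1^2/(10v)$ contribute at least half of $\sigma_1^2$. By (4.16) they satisfy $(uw_i)^2\ge\theta^2/320$. The function $x^{-2}\log\cosh x$ decreases strictly from $1/2$. So there is a $c_0\in(0,1/2)$, depending only on $\theta$, with
$$\sum\log\cosh(uw_i)\le u^2\sigma^2/2-c_0z^2 .$$
Also, $\xi$ is independent of the large parts, and $Ee^{u\rho\sqrt v\xi^+}\le2e^{u^2\rho^2v/2}$. The exponential Markov inequality applied to (4.18) now gives
$$\pi_{n,n}(\alpha;G,G)\le2\exp\Big(-\frac{z^2}2-c_0z^2+C\delta z^2+z\Big(1+\log\frac{5v}{\varepsilon^2}\Big)\Big)+4e^{-z^2}.$$
For small $\delta$ and large $v$ this is at most $e^{-(1+c_0)z^2/2}\le\alpha^{1+c_0/2}$. As $v$ ranges over all large numbers, $\alpha$ ranges over all small ones. □

**Proof of (2.4).** We use scheme (II). Put $M=W^\bullet\wedge1$, $y=\min\{1,2M\}$ and
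$$I=2\rho^2v+\tfrac n2E(y^2+y^3).$$
By (4.12), $nEy^2\le4v$, so $I\le8v$. Here $E$ always refers to $P$.

Define $Q$ by replacing each large part by $0$ with probability $y$ and giving $\xi$ the mean $2\rho\sqrt v$. The conditional law of everything else is unchanged. Since $nP(W>\varepsilon)^2\to0$ and $(1-y)\log(1-y)+y\le(y^2+y^3)/2$, we have, as $k\to\infty$,
$${\rm KL}(Q|P)=2\rho^2v+nE\big((1-y)\log(1-y)+y\big)+o(1)\le I+o(1).$$
In particular, (4.11) gives $Q(\Omega_0)\le\delta/2$.

Under $Q$ all large parts are less than $1/2$. The mean of $Z^\bullet$ is $nE(y1_{[0,M)})$, and its expected distance in norm from the mean is at most $\sqrt v/\varepsilon$. By (4.13) and the Cauchy–Schwarz inequality, $nE(y\sqrt{\varepsilon M})\le2\delta v$. The variable $\sigma^2=\sum(W_j^\bullet)^2$ has $Q$-mean $\frac n4E(y^2-y^3)$ and $Q$-variance at most $v$. Hence, by (4.10) and (4.14), with $Q$-probability at least $1-\delta$ the event $\Omega_0$ does not occur and
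$$\Psi(Z)\ge\mu+2\rho^2v+nE(yM)-C\delta v,\qquad\sigma^2\le\tfrac n4E(y^2-y^3)+\delta v.\tag{4.19}$$

Fix such data. The variable $\Psi(\hat Z^\bullet)$ is non-increasing and 1-Lipschitz in the large part of each bootstrap observation. Its Doob martingale differences thus have the form $E^*f-f$, where $f$ is a function of the current large part $w$ with $0\le f(w)\le w$. From $e^{-x}\le1-x+x^2/2$ for $x\ge0$ we get $E^*e^{2(E^*f-f)}\le\exp(2E^*f^2)$. Also $E^*\Psi(\hat Z^\bullet)\le\sigma/\varepsilon$, as there are at most $\sigma^2/\varepsilon^2$ non-zero large parts, all less than $1$. Therefore
$$E^*\exp\big(2\rho\sqrt v\,\hat\xi^++2\Psi(\hat Z^\bullet)\big)\le2\exp(2\rho^2v+2\sigma^2+2\sigma/\varepsilon).$$
Now use Lemma 4, (4.19), (4.12) and the inequality $2yM\ge y^2+1_{\{W>1\}}$. The exponential Markov inequality yields
$$P^*\big(\Psi(\hat Z)\ge\Psi(Z)-1\big)\le e^{-Kv}+\exp(-I-\theta v+C\delta v).\tag{4.20}$$

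For fixed $v$, pass to a subsequence along which $I\to I_\infty$, and put $\alpha=\exp(-I_\infty-\theta v/2)$. Then $e^{-9v}\le\alpha\le e^{-\theta v/2}$, and the right side of (4.20) is less than $\alpha/2$. By (4.11), the left side is less than $\alpha/2$ with $P$-probability at least
$$\exp\Big(-\frac{I+1}{1-\delta}\Big)\ge\alpha\,e^{\theta v/4}\ge\alpha^{1-\theta/36}.$$

Finally, keep $k$ and $n$ fixed and let $m\to\infty$. Monotonicity of $\Psi$ and the law of large numbers give $nT/\kappa\ge\Psi(Z)-o_P(1)$. Lemma 3 gives $n\hat T/\kappa=\Psi(\hat Z)+o_P(1)$. By (4.1), $\liminf_{m\to\infty}\pi_{m,n}(\alpha;G,G)\ge\alpha^{1-\theta/36}$. □

### 4.4. Proof of Theorem 3

Assume (2.2), so that $\bar G(w)\le b/w^2$ for some $b$, and let $F\le_{\rm icx}G$. By Theorem 2 and a subsequence argument, we need only consider $\tau\to0$. We have
$$w\bar F(2w)\le\int_w^\infty\bar F\le\int_w^\infty\bar G\le b/w .$$
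Thus $F$ also satisfies (2.2), and hence (2.1).

Choose $a$ as in (4.9), with $F$ in place of $G$. Since $1-\tau\to1$, the argument of Section 4.2 covers the first term of $\eta(a)$ and the $F$-part of $e(a)$. Moreover, $s(a)$ and $a/\kappa$ are bounded away from $0$. The $G$-part of $e(a)$ is at most
$$\int_a^\infty(\kappa\bar G)^{1/2}(\tau\bar G)^{1/4}\,dw\le2b^{3/4}\tau^{1/4}(\kappa/a)^{1/2}\to0 .$$
So again $\limsup\eta(a)=O(\sqrt\varepsilon)$, and Theorem 1 applies.

Conversely, suppose that (2.2) fails. Let $\lambda(t)=G^{\rm SL}(t)/(1-G(t))$ be the mean excess function. Then
$$\limsup_{t\to\infty}\lambda(t)^{2r}(1-G(t))=\infty.\tag{4.21}$$
Indeed, otherwise the derivative of $(G^{\rm SL})^{-1/(2r-1)}$ would eventually be bounded below by a positive constant. This would give $1-G(2t)\le G^{\rm SL}(t)/t=O(t^{-2r})$.

For a sequence $t_k\uparrow\infty$, put $p_k=1-G(t_k)$, $\lambda_k=\lambda(t_k)$ and $y_k=E(Y\mid t_k<Y\le t_{k+1})$. Note that $y_k\uparrow t_k+\lambda_k$ as $t_{k+1}\to\infty$. By (4.21) we can choose the sequence recursively so that
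$$p_{k+1}/p_k\to0,\qquad y_k\ge t_k+\tfrac78\lambda_k,\qquad\lambda_k^r\sqrt{p_k}\ge k(t_{k-1}+\lambda_{k-1})^r\ge k\,y_{k-1}^r .$$
Let $X$ be the conditional expectation of $Y$ given the cell of the partition $[0,t_1],(t_1,t_2],\dots$ that contains $Y$. Then $F\le_{\rm icx}G$ by Jensen's inequality.

Take $m=\lfloor1/(2p_k)\rfloor$. Consider the event that exactly one $X$-observation equals $y_k$ and all others are smaller. Its probability tends to $\frac12e^{-1/2}>0.3$. On this event, for $t_k\le t\le t_k+\lambda_k/8$,
$$F_m^{\rm SL}(t)-G^{\rm SL}(t_k)\ge\frac{3\lambda_k}{4m}-\lambda_kp_k\ge\frac{\lambda_k}{4m}.$$
Hence $T/\kappa\ge\lambda_k^r/(32m)-o_P(1)$ as $n\to\infty$ with $k$ fixed.

An ordinary bootstrap sample contains $y_k$ at most once with probability tending to $2/e$. In that case, monotonicity gives
$$\Psi(\bar F_m^*-\bar F_m)\le\int_0^{y_{k-1}^r}|\bar F_m^*-\bar F_m|\,dw.$$
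The $P^*$-expectation of this integral is at most $y_{k-1}^r/\sqrt m\le\lambda_k^r/(km)$. Therefore, for large $k$,
$$P^*\Big(\Psi(\bar F_m^*-\bar F_m)\ge\frac{\lambda_k^r}{64m}\Big)\le1-\frac2e+o(1)<0.27 .$$
Lemma 3 and (4.1) now give $\liminf_k\liminf_n\pi_{m,n}(0.3;F,G)>0.3$.

It remains to prove consistency. If $EX^r+EY^r<\infty$ and $F\not\le_{\rm icx}G$, then $T/\kappa\to\Psi(\bar F-\bar G)>0$ in probability. By (4.2) and dominated convergence, $E\hat T/\kappa\to0$. Hence $\hat c/\kappa\to0$ in probability.

### 4.5. Proof of Theorem 4

By Sections 4.2 and 4.4 we can choose $a\to\infty$ with $\eta(a)\to0$. Then $s=s(a)$ has a positive finite limit. With $\beta$ from (4.5), put
$$\Gamma(t)=\int_t^\infty\beta(x^2/2)\,dx,\qquad\Delta=G^{\rm SL}-F^{\rm SL},$$
and use the notation of Lemma 2. By (4.6) and (4.8),
$$T=\int_0^\infty(\Gamma-\kappa'\Delta)^+\,dt+o_P(1),\qquad\hat c=g(z_\alpha)+o_P(1).$$
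The Lipschitz property gives $\operatorname{var}R_\Lambda\le s_\Lambda^2\le s^2$ and $g(z_\alpha)=ER+O(1)$.

The order relation implies $\operatorname{var}\Gamma(t)\le\varsigma(t)^2$. In particular $\Gamma$ vanishes outside $S\cup S'$. Since $P(\kappa'\ge\kappa/2)\to1$, dominated convergence shows that
$$\int_\Lambda(\Gamma-\kappa'\Delta)^+\,dt=o_P(1)\qquad\text{if }\Lambda\subset S'\text{ and }\int_\Lambda\varsigma<\infty.\tag{4.22}$$

For (b), take $\Lambda=S'\cap[0,u]$. By (4.22),
$$T-\hat c\le R-R_\Lambda-g(z_\alpha)+o_P(1).$$
The variable $R-R_\Lambda-g(z_\alpha)$ has mean $-ER_\Lambda+O(1)$ and variance at most $4s^2$, uniformly in $u$. The Cauchy–Schwarz inequality gives $\operatorname{var}(Y-t)^+\ge G(t)\varsigma(t)^2$. Hence
$$\liminf ER_\Lambda\ge\frac1{\sqrt{2\pi}}\int_\Lambda\sqrt{\tau_0G(t)}\,\varsigma(t)\,dt .$$
The right side tends to $\infty$ with $u$, and Chebyshev's inequality proves (b).

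In case (a), (4.22) gives $T=R_S+o_P(1)$. If $\ell(S)=0$, then $R_S=0$ while $g(z_\alpha)\ge sz_\alpha$. So the rejection probability tends to $0$.

Suppose that $\ell(S)>0$. The function $x\mapsto\int_S(x-t)^+dt$ is non-constant on the support of $F$ and on that of $G$. Hence $s_S$ is bounded away from $0$.

To study the laws of the $R_\Lambda$, we may keep $B_1$, $B_2$ and $\xi$ fixed in (4.5). Then $\Gamma(t)$ converges in $L^2(P)$, boundedly in $t$, so each $R_{\Lambda\cap[0,u]}$ converges in $L^2(P)$. Also, uniformly in $m$ and $n$,
$$\operatorname{var}R_{\Lambda\cap(u,\infty)}\le\tfrac14E((Y-u)^+)^4\to0\qquad\text{as }u\to\infty.$$
Thus $R_\Lambda-ER_\Lambda$ converges in $L^2(P)$, and the uniformly Lipschitz functions $g_\Lambda-ER_\Lambda$ converge pointwise.

By Lemma 2, the limit $g_*$ of $g_S-ER_S$ is continuous, unbounded and strictly increasing on $(0,\infty)$. By dominated convergence, $ER_{S'}$ has a finite limit. Therefore
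$$g(z_\alpha)-ER_S=\big(g(z_\alpha)-ER\big)+ER_{S'}$$
converges. Since $R\ge R_S$, its limit equals $g_*(z_*)$ for some finite $z_*\ge z_\alpha$. It follows that $\pi_{m,n}(\alpha;F,G)\to1-\Phi(z_*)>0$.

### 4.6. Proof of Proposition 1

Put $y_0=1$, $b_k=k^2y_{k-1}$ and $y_k=n_k^{1/(2r)}b_k$. Choose the integers $n_k$ recursively, starting from $n_0=16$, so large that
$$n_k\ge4^kn_{k-1},\qquad ky_k/n_k\le2^{-k},\qquad\omega(n_k^{1/(2r)})\ge(k^2b_k)^{2r}.$$
For $k\ge1$ let
$$P(X=y_k)=\frac k{n_k},\qquad P(Y=k^2y_k)=\frac1{kn_k},$$
and put the remaining masses at $0$. The means are finite. Since $k(y_k-t)^+\le k^{-1}(k^2y_k-t)^+$, we have $F\le_{\rm icx}G$.

For $(k-1)^2y_{k-1}\le x<k^2y_k$ we have $x^{2r}(1-G(x))\le2x^{2r}/n_k$. This is at most $2$ if $x\le n_k^{1/(2r)}$, and at most $2(k^2b_k)^{2r}\le2\omega(x)$ otherwise. So $G$ has the required tail.

Let $m=n=n_k$. With probability tending to $1$, the number $N$ of $X$-observations equal to $y_k$ lies between $k/2$ and $2k$, and all other observations in both samples are at most $b_k$. On this event,
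$$T\ge\sqrt{\frac n2}\,\frac Nn\,\frac{(y_k-b_k)^r}r\ge c\,k\,b_k^r$$
with an absolute constant $c>0$. By (4.2),
$$E^*\hat T\le b_k^r+y_k^r\sqrt{k/n}=(1+\sqrt k)\,b_k^r .$$
Hence $P^*(\hat T\ge T)=O(k^{-1/2})$, and (4.1) completes the proof.
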